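\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\newcommand{\st}{\chi'_{\mathrm{st}}}
\newcommand{\lst}{\mathrm{ch}'_{\mathrm{st}}}
\newcommand{\mad}{\mathrm{mad}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Star edge coloring of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{star edge coloring} is a proper edge coloring with no dichromatic path or cycle of length four. The \emph{star chromatic index} $\st(G)$ is the fewest colors in such a coloring of $G$, and $\lst(G)$ is its list version. Li, Horacek, Luo and Miao (2020) conjectured that there is a constant $c$ such that $\lst(G)\le 3\Delta/2+c$ for every planar graph $G$ of girth at least five and maximum degree $\Delta$. We first prove this conjecture. More generally, we show that $\lst(G)\le 3\Delta/2+O(\varepsilon^{-2})$ whenever the maximum average degree is less than $4-\varepsilon$. The value $4$ is best possible and replaces the earlier value $8/3$. We then prove that every outerplanar graph with $\Delta\ge 600$ satisfies $\st(G)\le\fl{3\Delta/2}+1$. This confirms a conjecture of Bezegov\'a, Lu\v{z}ar, Mockov\v{c}iakov\'a, Sot\'ak and \v{S}krekovski for all but finitely many values of $\Delta$.
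\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A \emph{star edge coloring} of $G$ is a proper edge coloring in which every path and every cycle with four edges receives at least three colors. The \emph{star chromatic index} $\st(G)$ is the fewest colors in such a coloring. The \emph{list star chromatic index} $\lst(G)$ is the least $\kappa$ such that $G$ has a star edge coloring from every assignment of lists of size $\kappa$ to its edges. We write $\Delta=\Delta(G)$ for the maximum degree, $\mad(G)$ for the largest average degree of a subgraph, and $[\kappa]$ for $\{1,\dots,\kappa\}$.

Dvo\v{r}\'ak, Mohar and \v{S}\'amal \cite{DMS} proved that $\st(G)\le\Delta\cdot 2^{O(\sqrt{\log\Delta})}$ for every graph. For trees the sharp bound is $\fl{3\Delta/2}$. This was found by Bezegov\'a et al.\ \cite{BLMSS} and independently by Deng, Liu and Tian (see \cite{LS}), and Han et al.\ \cite{HLLM} extended it to lists. We study two conjectures which say that larger classes behave almost like trees.

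Wang, Wang and Wang \cite{WWW} proved that $\st(G)\le\fl{3\Delta/2}+13$ for planar graphs of girth at least five. They split the edges into two parts and use separate colors on each, which cannot be done with arbitrary lists. Li et al.\ proposed the following; see also the survey \cite{LS}.

\begin{conjecture}[Li, Horacek, Luo and Miao \cite{LHLM}]\label{ConjList}
There is a constant $c$ such that every planar graph $G$ of girth at least five satisfies $\lst(G)\le 3\Delta/2+c$.
\end{conjecture}

They proved it for girth at least nine, as a consequence of part (a) below.

\begin{theorem}[Li et al.\ \cite{LHLM}]\label{Known}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every $\varepsilon>0$ there is a constant $c$ such that $\lst(G)\le3\Delta/2+c$ whenever $\mad(G)<8/3-\varepsilon$.
\item For every $\Delta\ge3$, some planar graph $G$ of girth four and maximum degree $\Delta$ has $\st(G)\ge 13\Delta/8-3/4$.
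\end{enumerate}
\end{theorem}

Above $8/3$ the known list bounds have a larger leading term. They are $2\Delta+3$ for $\mad(G)<3$ (see \cite{LS}) and $2k\Delta+k^2-4k+2$ for $k$-degenerate graphs \cite{HLLM}.

The second conjecture specifies the additive constant.

\begin{conjecture}[Bezegov\'a et al.\ \cite{BLMSS}]\label{ConjOuter}
Every outerplanar graph $G$ with $\Delta\ge4$ satisfies $\st(G)\le\fl{3\Delta/2}+1$.
\end{conjecture}

Its authors obtained $\fl{3\Delta/2}+12$, and this was lowered to $\fl{3\Delta/2}+5$ in \cite{WWW}. The conjecture holds for cacti \cite{OVY}. Deng et al.\ \cite{DYZC} treated $2$-connected outerplanar graphs of diameter two or three.

Our approach has some resemblance to the work of Wang and Zhang \cite{WZ} on acyclic edge coloring. They control the dichromatic paths through a vertex by recording which of its colors reappear at each neighbor, and they rearrange the edges at that vertex together rather than one at a time. For star edge coloring this local record decides validity exactly, and it can be encoded by a tournament on the edges at the vertex. Such orientations underlie the known results on trees \cite{BLMSS,HLLM} and are explicit in \cite{ORV}. What is new here is their use when some edges and color sets near the vertex have already been prescribed.

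Section~\ref{SL} contains the structural lemmas. In Section~\ref{App} we prove a list bound for the union of a forest and a graph of bounded degree (Theorem~\ref{MainList}). It raises the value $8/3$ in Theorem~\ref{Known} to the optimal value $4$ (Corollary~\ref{Mad}) and settles Conjecture~\ref{ConjList} (Corollary~\ref{Girth}). We then prove Conjecture~\ref{ConjOuter} for $\Delta\ge600$ (Theorem~\ref{MainOuter}); we do not prove it for smaller $\Delta$. Section~\ref{CR} discusses sharpness.

\section{Preliminary}

Let $\phi$ be an edge coloring of $G$, not assumed to be proper. As in \cite{WZ}, let $\U(v)$ be the set of colors on the edges at $v$. Two distinct edges $vu$ and $vw$ form a \emph{safe pair} if
\[
\phi(vu)\notin\U(w)\quad\text{or}\quad\phi(vw)\notin\U(u).
\]

\begin{fact}\label{Safe}
An edge coloring is a star edge coloring if and only if every two adjacent edges form a safe pair.
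\end{fact}
\begin{proof}
Adjacent edges of the same color are not a safe pair. In a proper coloring, the pair $vu,vw$ is unsafe exactly when $uvw$ extends at both ends to a dichromatic path or cycle of length four.
\end{proof}

An \emph{oriented graph} is a digraph with no loops and at most one arc between any two vertices. The \emph{alternating tournament} $A_n$ has vertex set $[n]$. For $j<l$, it contains the arc $j\to l$ if $l-j$ is odd and the arc $l\to j$ otherwise. The outdegree of $j$ is $\lceil(n-j)/2\rceil+\fl{(j-1)/2}$, and the next fact is immediate.

\begin{fact}\label{Alt}
Every outdegree in $A_n$ lies between $n/2-1$ and $n/2$. The vertices $j$ and $j+1$ have no common out-neighbor. The out-neighbors of $1$ are even, and those of $n$ have the parity of $n$. \qed
\end{fact}

\section{Structural lemmas}\label{SL}

The first two lemmas use the classical device of reversing a directed path (compare \cite{Hakimi}). This lowers the outdegree of the first vertex by one, raises that of the last vertex by one, and changes no other outdegree.

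\begin{lemma}\label{Complete}
Let $r$ be a positive integer. Every oriented graph on $t$ vertices with indegrees at most $r$ and outdegrees at most $t/2$ extends to a tournament with outdegrees at most $\fl{t/2}+r$.
\end{lemma}
\begin{proof}
Call the given arcs \emph{forced}, and put $b=\fl{t/2}+r$. Choose an extension minimizing the sum of the squares of the outdegrees, and suppose that $v$ has outdegree greater than $b$. Let $X$ be the set of vertices reachable from $v$ along unforced arcs, including $v$, and let $k=|X|$. Every vertex of $X$ has outdegree at least $b$, since otherwise reversing a path of unforced arcs would decrease the sum. All arcs leaving $X$ are forced. Hence
\[
bk<\binom k2+\min\{k\fl{t/2},\ r(t-k)\}.
\]
If $k\le2r$, the right side is at most $kr+k\fl{t/2}=bk$. If $k>2r$, it is at most $\binom k2+k(t-k)/2=k(t-1)/2\le bk$. Both cases give a contradiction.
\end{proof}

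\begin{lemma}\label{Balance}
Let $n\ge240$, and let $b_j$ be the outdegree of $j$ in $A_n$. Let $a_1,\dots,a_n$ be integers with $b_j-3\le a_j\le b_j+5$ and $\sum_j a_j\ge\binom n2$. Then there is a tournament $T$ on $[n]$ such that, for every $j$,
\begin{enumerate}[label=(\alph*)]
\item the outdegree of $j$ in $T$ is at most $a_j$;
\item at most $33$ arcs leaving $j$ in $A_n$ are reversed in $T$, and at most $3$ if $j\in\{1,n\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma=\sum_j\max\{b_j-a_j,0\}$, and let $k$ be the number of $j$ with $b_j>a_j$. Then $\sigma\le3k$ and $\sigma\le\sum_j\max\{a_j-b_j,0\}\le5(n-k)$. Thus $\sigma\le15n/8$.

We modify $A_n$ in rounds. Call a vertex \emph{blocked} if it is $1$ or $n$, or if it has been an inner vertex of $30$ reversed paths. While some $j$ has outdegree greater than $a_j$, some $l$ has outdegree less than $a_l$. We then reverse a directed path from $j$ to $l$ that has length at most three and no blocked inner vertex.

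We show that such a path exists. The outdegree of each vertex $i$ always lies between $a_i$ and $b_i$. So all outdegrees lie in $[n/2-4,n/2+5]$ and all indegrees lie in $[n/2-6,n/2+3]$. There are at most $\sigma$ rounds, so at most $2+2\sigma/30\le2+n/8$ vertices are blocked. Let $Y$ be the set of unblocked out-neighbors of $j$, and let $Z$ be the set of unblocked in-neighbors of $l$. Then $|Y|\ge3n/8-6$ and $|Z|\ge3n/8-8$. If there is no suitable path, then $j\to l$ is not an arc, $Y\cap Z=\emptyset$, and every arc between $Y$ and $Z$ points into $Y$. Some vertex of $Y$ then has indegree at least
\[
\frac{|Y|-1}{2}+|Z|\ge\frac{9n}{16}-\frac{23}{2}>\frac n2+3,
\]
a contradiction.

After $\sigma$ rounds, (a) holds. A vertex loses an outgoing arc only when it is the first vertex of the path, which happens at most three times, or an inner vertex. This gives (b).
\end{proof}

The next lemma is a simple form of a known decomposition result; see \cite{MPRWZ} for a sharper one.

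\begin{lemma}\label{Decomp}
Let $D$ be a positive integer. If $\mad(G)<4-8/(D+3)$, then $G$ is the edge-disjoint union of a forest and a graph of maximum degree at most $D$.
\end{lemma}
\begin{proof}
Take a counterexample with fewest edges and no isolated vertices. A pendant edge could be deleted and then added to the forest. An edge with both ends of degree at most $D$ could be deleted and then added to the other part. So neither exists, and
\[
|V(G)|=\sum_{uv\in E(G)}\Bigl(\frac1{\deg(u)}+\frac1{\deg(v)}\Bigr)\le\Bigl(\frac12+\frac1{D+1}\Bigr)|E(G)|.
\]
The average degree is therefore at least $4-8/(D+3)$, a contradiction.
\end{proof}

We shall color the forest downward from its roots, in an order that also takes the other edges into account. The auxiliary digraph used to find this order is in the spirit of the augmentations of Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO}.

\begin{lemma}\label{Order}
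Let $G$ be the edge-disjoint union of a forest $F_0$ and a graph $H_0$ with $\Delta(H_0)\le D$, and put $r=3D+4$. There are a linear order of $V(G)$ and a partition of $G$ into edge-disjoint spanning subgraphs $F$ and $H$ such that:
\begin{enumerate}[label=(\alph*)]
\item each vertex has at most one earlier $F$-neighbor, called its \emph{parent}; its later $F$-neighbors are its \emph{children};
\item $\Delta(H)\le r$;
\item for each vertex $v$, the set $K(v)$ of edges $xy\in E(H)$ such that $x$ is a child of $v$ and $y$ precedes $v$ has size at most $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $F_0$ as spanning, root each of its components, and let $p(y)$ be the neighbor of $y$ toward the root. Form a directed multigraph with the following arcs from each vertex $y$, whenever their heads exist: one to $p(y)$, one to $p(p(y))$, and one to $p(x)$ for each edge $yx$ of $H_0$. There are no loops, and all outdegrees are at most $D+2$.

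Every nonempty vertex set $X$ contains a vertex $y$ for which $p(y)$ is undefined or outside $X$. Hence $X$ spans fewer than $(D+2)|X|$ arcs, and some vertex of $X$ is incident with at most $2D+3$ of them. Repeatedly placing such a vertex last, we obtain an order in which each vertex is joined to earlier vertices by at most $2D+3$ arcs.

Let $F$ consist of the edges $yp(y)$ for which $p(y)$ precedes $y$, and let $H$ consist of all other edges of $G$. Then (a) holds. An edge of $H$ at $v$ lies in $H_0$, or is $vp(v)$, or joins $v$ to an earlier vertex $y$ with $p(y)=v$. So there are at most $D+1+(2D+3)=r$ of them.

Finally, let $xy\in K(v)$, where $x$ is a child of $v$. Either $xy\in E(H_0)$ or $p(y)=x$. In both cases $xy$ gives an arc from the earlier vertex $y$ to $v$, and distinct edges give distinct arcs. This proves (c).
\end{proof}

We turn to outerplanar graphs. An outerplanar graph $G$ with at least three vertices is a spanning subgraph of a triangulated polygon $G^*$. Choose a side $v_1v_2$ of the polygon and traverse the tree of triangles, starting from the triangle on $v_1v_2$. Each triangle brings one new vertex. In the resulting order $v_1,v_2,\dots$, each vertex other than $v_1,v_2$ has exactly two earlier neighbors. These two are adjacent, and no two vertices have the same pair of earlier neighbors.

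Suppose that the earlier neighbors of $v$ are $x$ and $y$, where $x$ precedes $y$. We call $xv$ a \emph{spoke} and $yv$ a \emph{rim edge}, and we say that $x$ \emph{owns} the vertex $v$ and both of these edges. The edge $v_1v_2$ is a rim edge with no owner.

If $xw_1$ is a rim edge and $x$ precedes $w_1$, let $w_{i+1}$ be the vertex whose earlier neighbors are $x$ and $w_i$, for as long as it exists. The resulting path $w_1w_2\dots w_t$ is a \emph{fan} of $x$. An edge is \emph{older than $x$} if it is $v_1v_2$ or its owner precedes $x$.

\begin{lemma}\label{Fans}
Let $x$ be a vertex of $G^*$.
\begin{enumerate}[label=(\alph*)]
\item The vertex $x$ has at most two fans, and they are disjoint. It owns exactly the vertices $w_i$ and the edges $xw_i$ and $w_{i-1}w_i$, for $i\ge2$, in these fans.
\item The edges at $x$ that are older than $x$ comprise at most one spoke and at most three rim edges.
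\item In a fan of $x$, at most two edges at $w_1$ other than $xw_1$ are older than $x$. No edge at $w_i$ with $i\ge2$ is older than $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The only rim edge at $v_1$ is $v_1v_2$. If $x\ne v_1$ and $xw$ is a rim edge to a later vertex, then the other earlier neighbor of $w$ is an earlier neighbor of $x$, and it determines $w$. So $x$ has at most two fans. Let $w$ be any later neighbor of $x$. If $xw$ is a rim edge, then $w$ starts a fan. If $xw$ is a spoke, then the other earlier neighbor of $w$ is again a later neighbor of $x$. Tracing back, we find that $w$ lies in exactly one fan. This proves (a).

The spokes from $x$ to later vertices are owned by $x$. At most one spoke and one rim edge join $x$ to earlier vertices. Together with (a), this gives (b).

The owner of an edge at a vertex $w$ is $w$ or an earlier neighbor of $w$. For $i\ge2$, no earlier neighbor of $w_i$ precedes $x$. At most one earlier neighbor $q$ of $w_1$ precedes $x$. The edges at $w_1$ owned by $q$ are $qw_1$, $xw_1$ and at most one edge to a later vertex. This proves (c).
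\end{proof}

\section{Applications}\label{App}

In both proofs we attach to each vertex $v$ a set $M(v)$ of colors that will not appear at $v$. A pair $vu,vw$ is then safe whenever $\phi(vu)\in M(w)$.

\begin{theorem}\label{MainList}
Let $G$ be the edge-disjoint union of a forest and a graph of maximum degree at most $D$, and put $r=3D+4$. Then
\[
\lst(G)\le\fl{3\Delta/2}+3r^2+10r.
\]
\end{theorem}
\begin{proof}
Give each edge a list of the stated size, and take the order, the graphs $F,H$ and the sets $K(v)$ from Lemma~\ref{Order}. The \emph{parent edge} of a vertex joins it to its parent. Any reference below to a parent that does not exist is to be ignored.

We first color $H$. As in \cite{WWW}, we require two edges of $H$ to have different colors if they share an end or are joined by an edge of $G$. Call such edges \emph{conflicting}. Each edge has at most $2r(r-1)$ conflicts arising within $H$. Charge a conflict arising from an edge of $F$ to the $H$-edge at the child. Each edge is charged at most $2r$ times. Hence any $k$ edges of $H$ span at most $(r^2+r)k$ conflicts. The conflict graph is thus $(2r^2+2r)$-degenerate, and it can be colored from the lists.

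Let $Q(v)$ be the set of colors on the $H$-edges at $v$, so that $|Q(v)|\le r$. A color is \emph{popular at $v$} if it belongs to $Q(u)$ for more than half of the children $u$ of $v$. At most $2r-1$ colors are popular at any vertex.

We now process the vertices in order. At stage $v$ we color the edges from $v$ to its children. A child $u$ of $v$ is \emph{exceptional} if the color of the parent edge of $v$ belongs to $Q(u)$. Let $M(v)$ be the union of the following five sets.
\begin{itemize}
\item $M_1(v)$ consists of the colors of the $H$-edges that are not incident with $v$ but are incident with its parent or with one of its $H$-neighbors. Its size is at most $r^2$.
\item $M_2(v)$ consists of the colors on $K(v)$. Its size is at most $r$.
\item $M_3(v)$ consists of the colors of the parent edges of those $H$-neighbors of $v$ whose parents precede $v$. Its size is at most $r$.
\item $M_4(v)$ is empty if $v$ is exceptional. Otherwise it consists of the color of the parent edge of the parent of $v$.
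\item $M_5(v)$ consists of at most $\fl{\Delta/2}+r$ colors of edges from the parent of $v$ to its other children. It is chosen at the end of the stage of that parent.
\end{itemize}
All five sets are known before stage $v$.

At stage $v$, color the edges $vu$ to the children one by one, taking the exceptional children first. The color of $vu$ must avoid:
\begin{enumerate}[label=(R\arabic*)]
\item the set $M_1(v)\cup M_2(v)\cup M_3(v)\cup M_4(v)$;
\item the set $Q(u)\cup M_1(u)\cup M_2(u)$, and the colors already given to parent edges of $H$-neighbors of $u$;
\item the colors that are popular at $v$ or at $u$;
\item the set $Q(u')$, for each child $u'$ of $v$ such that $vu'$ has already received a color in $Q(u)$;
\item the set $M_5(v)$, the colors already given to $F$-edges at $v$, and, if $u$ is exceptional, all colors at the parent of $v$.
\end{enumerate}

\begin{claim}
A color is always available.
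\end{claim}
\begin{proof}
Rules (R1)--(R4) exclude at most $r^2+2r+1$, $r^2+3r$, $4r-2$ and $r^2$ colors, respectively. If $u$ is not exceptional, then (R5) excludes at most $\fl{\Delta/2}+r+\Delta-1$ colors.

Suppose that $u$ is exceptional, and let $p$ be the parent of $v$. All edges at $p$ are colored, and their colors include $\phi(pv)$ and $M_5(v)$. By (R3) at stage $p$, the color $\phi(pv)$ is not popular at $v$, so $v$ has at most $\fl{\Delta/2}$ exceptional children. As these are taken first, (R5) excludes at most $\Delta+\fl{\Delta/2}-1$ colors.

In both cases at most $\fl{3\Delta/2}+3r^2+10r-2$ colors are excluded in total.
\end{proof}

To finish stage $v$, let $t$ be the number of children of $v$, and draw an arc $u'\to u$ between children whenever $\phi(vu')\in Q(u)$. By (R2) and (R4), this is an oriented graph. Its indegrees are at most $r$, and by (R3) its outdegrees are at most $t/2$. Extend it to a tournament by Lemma~\ref{Complete}, and for each child $u$ put
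\[
M_5(u)=\{\phi(vu') : u\to u'\text{ in this tournament}\}.
\]

\begin{claim}
In the final coloring, $M(v)\cap\U(v)=\emptyset$ for every vertex $v$.
\end{claim}
\begin{proof}
The edges from $v$ to its children avoid $M(v)$ by (R1) and (R5).

The parent edge of $v$ avoids $M_1(v)\cup M_2(v)$ by (R2). The same rule gives different colors to the parent edges of any two $H$-adjacent vertices, so this edge also avoids $M_3(v)$. It avoids $M_4(v)\cup M_5(v)$ because $F$ is properly colored by (R5).

It remains to consider $Q(v)$. An edge that contributes to $M_1(v)\cup M_2(v)$ is an $H$-edge incident with a neighbor of $v$ but not with $v$. It therefore conflicts with every $H$-edge at $v$. If $x$ is an $H$-neighbor of $v$, then $Q(v)\subseteq Q(x)\cup M_1(x)$, so (R2) gives $Q(v)\cap M_3(v)=\emptyset$. The definition of an exceptional child gives $Q(v)\cap M_4(v)=\emptyset$. Finally, if the parent edge of a sibling $v'$ has its color in $Q(v)$, then the tournament contains $v'\to v$. That color is therefore not in $M_5(v)$.
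\end{proof}

\begin{claim}
Every two edges at a vertex $x$ form a safe pair.
\end{claim}
\begin{proof}
Let $y,y'$ denote $H$-neighbors of $x$, let $u,u'$ denote children of $x$, and let $p$ denote its parent. There are five kinds of pairs.
\begin{itemize}
\item For $xy$ and $xy'$, we have $\phi(xy)\in M_1(y')$.
\item For $xy$ and $xu$, we have $\phi(xy)\in M_1(u)$.
\item For $xy$ and $xp$, we have $\phi(xy)\in M_2(p)$ if $y$ precedes $p$, and $\phi(xp)\in M_3(y)$ otherwise.
\item For $xp$ and $xu$, we have $\phi(xu)\notin\U(p)$ by (R5) if $u$ is exceptional, and $\phi(xp)\in M_4(u)$ otherwise.
\item For $xu$ and $xu'$, we have $\phi(xu')\in M_5(u)$ or $\phi(xu)\in M_5(u')$.
\end{itemize}
By the previous claim, the pair is safe in each case.
\end{proof}

The theorem now follows from Fact~\ref{Safe}.
\end{proof}

\begin{corollary}\label{Mad}
If $0<\varepsilon\le2$ and $\mad(G)<4-\varepsilon$, then $\lst(G)\le\fl{3\Delta/2}+1728/\varepsilon^2$.
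\end{corollary}
\begin{proof}
Apply Lemma~\ref{Decomp} and Theorem~\ref{MainList} with $D=\lceil8/\varepsilon\rceil-3$. Then $r+2<24/\varepsilon$, and $3r^2+10r\le3(r+2)^2$.
\end{proof}

A planar graph of girth at least five has maximum average degree less than $10/3$, so Corollary~\ref{Mad} already proves Conjecture~\ref{ConjList}. A theorem of He et al.\ \cite{HHLSWZ} gives a better constant. It states that a planar graph is the edge-disjoint union of a forest and a graph of maximum degree at most $D$, where $D=4$ if the girth is at least five and $D=7$ if there is no $4$-cycle.

\begin{corollary}\label{Girth}
Let $G$ be a planar graph. If $G$ has girth at least five, then $\lst(G)\le\fl{3\Delta/2}+928$. If $G$ has no $4$-cycle, then $\lst(G)\le\fl{3\Delta/2}+2125$.
\end{corollary}

For Conjecture~\ref{ConjOuter} we can afford only one color beyond the bound for trees. This color gives room for about $\Delta$ additional forbidden colors among the neighbors of a vertex. Half of this room pays for the edges along its fans, and the other half pays for its older edges.

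\begin{theorem}\label{MainOuter}
If $G$ is an outerplanar graph with $\Delta\ge600$, then $\st(G)\le\fl{3\Delta/2}+1$.
\end{theorem}
\begin{proof}
\setcounter{claim}{0}
Put
\[
m=\fl{\Delta/2}+1,\qquad\kappa=\Delta+m,\qquad h=\Delta/6-9.
\]
Note that $2m-2\le\Delta\le2m-1$ and $h\ge91$. Take $G^*$ and its vertex order as in Section~\ref{SL}. Only the edges of $G$ will be colored. We define an edge coloring $\phi$ with colors in $[\kappa]$ and sets $M(v)\subseteq[\kappa]$ of size exactly $m$. The following conditions are maintained for everything defined so far.
\begin{enumerate}[label=(I\arabic*)]
\item Every colored edge $uv$ satisfies $\phi(uv)\notin M(u)\cup M(v)$.
\item Any two colored edges $vu$ and $vw$ satisfy $\phi(vu)\in M(w)$ or $\phi(vw)\in M(u)$.
\item The size of $M(u)\cap M(v)$ is at most $h$ for every rim edge $uv$ of $G^*$, and at most $3$ for every spoke $uv$ that belongs to $G$.
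\end{enumerate}
Conditions (I1) and (I2) make every pair of adjacent colored edges safe. By Fact~\ref{Safe}, it suffices to complete the construction.

Start with disjoint sets $M(v_1)$ and $M(v_2)$. If $v_1v_2\in E(G)$, give it a color outside both. Now process the vertices in order. At stage $x$ we color the edges of $G$ owned by $x$, and we define $M(w)$ for the vertices $w$ owned by $x$. The set $M(x)$ is already defined, and so is $M(w_1)$ for each fan $w_1\dots w_t$ of $x$. We ignore fans with $t=1$. The symbols $w_i$, $Q$, $\rho_i$, $A$ and $B$ below have a separate meaning for each fan.

\medskip\noindent\textbf{Step 1: the rim edges and the first spoke of each fan.}
Let $Q$ be the set of colors already present at $w_1$. By Lemma~\ref{Fans}(c), we have $|Q|\le3$. Since $m-h-3\ge3$, condition (I3) lets us choose distinct colors
\[
\rho_0,\rho_1,\rho_2\in M(x)\setminus(M(w_1)\cup Q).
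\]
Read their indices modulo $3$, and give the color $\rho_i$ to each edge $w_iw_{i+1}$ that belongs to $G$. If $xw_2\in E(G)$, give it a color outside $M(x)\cup Q$ that is not yet used at $x$.

After doing this for each fan, let $N$ be the set of vertices $y$ for which $xy$ is colored, and let $S$ be the set of these colors. Put
\[
s=|N|=|S|,\qquad C=[\kappa]\setminus(M(x)\cup S),\qquad n=|C|=\Delta-s.
\]
By Lemma~\ref{Fans}, the colored edges at $x$ comprise at most three rim edges and at most three spokes. Thus $s\le6$ and $n\ge2m-8$. Also $|Q\setminus S|\le2$ for each fan.

\medskip\noindent\textbf{Step 2: the remaining spokes.}
Enumerate $C$ as $c_1,\dots,c_n$ so that, for each fan, the colors of $C\cap M(w_1)$ are consecutive. This is possible because there are at most two such sets.

Consider the vertices $w_i$ with $i\ge3$ and $xw_i\in E(G)$. There are at most $n$ of them in the fans together. In increasing order of $i$, give those in the first fan the \emph{positions} $1,2,\dots$, and give those in the second fan the positions $n,n-1,\dots$. If $w$ has position $j$, put $\phi(xw)=c_j$. Some positions may be unoccupied. For every $j\in[n]$, define
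\[
B_j=\{c_l : j\to l\text{ in }A_n\}.
\]
By Fact~\ref{Alt}, we have $|B_j|\ge n/2-1\ge m-5$, and $B_j\cap B_{j+1}=\emptyset$ for $j<n$.

\medskip\noindent\textbf{Step 3: the set $M(w_2)$.}
Put $A=M(w_1)$. For the first fan, let $B$ consist of the colors $c_j$ with $j$ even, so that $B_1\subseteq B$. For the second fan, let $B$ consist of the colors $c_j$ with $j\equiv n\pmod2$, so that $B_n\subseteq B$.

Both $A$ and $B$ have size at most $m$, so both $C\setminus A$ and $C\setminus B$ have size at least $m-8$. Moreover, $C\setminus B$ has at least $(n-1)/2$ elements, and by the enumeration at most $(m+1)/2$ of them lie in $A$. Hence
\[
|C\setminus(A\cup B)|\ge m/2-5.
\]
We can therefore build a set $Y\subseteq C$ of size $m-8$ as follows. First take $\lceil m/2\rceil-5$ colors outside $A\cup B$. Take half of the remaining $\fl{m/2}-3$ colors, rounded up, outside $A$, and take the rest outside $B$. Each of $Y\cap A$ and $Y\cap B$ then has size at most $m/4-1$.

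Let $R$ be $S\cup Q\cup\{\rho_0\}$, with $\phi(xw_2)$ removed if $xw_2\in E(G)$. Then $|R|\le5+2+1=8$. Obtain $M(w_2)$ from $Y\cup R$ by adding colors of $C$ until its size is $m$. We have
\begin{equation}\label{Second}
|M(w_2)\cap M(w_1)|\le\frac m4+7,\qquad|M(w_2)\cap B|\le\frac m4+7,\qquad|M(w_2)\cap M(x)|\le3.
\end{equation}

\medskip\noindent\textbf{Step 4: the vertices with positions.}
We \emph{mark} some vertices of each fan; a marked vertex $w_i$ will have $\rho_{i+1}\in M(w_i)$. Mark $w_2$, $w_3$ (if it exists), and every $w_i$ with $i\ge4$ and $xw_i\notin E(G)$. Split the other vertices $w_i$ with $i\ge4$ into those with $i\equiv0,1\pmod4$ and those with $i\equiv2,3\pmod4$, and mark a smallest one of these two classes. Then
\begin{equation}\label{Marks}
\text{for $2\le i<t$, at least one of $w_{i-1}$ and $w_{i+1}$ is marked.}
\end{equation}
Put $e_j=1$ if position $j$ is occupied by a marked vertex, and put $e_j=0$ otherwise. Then $\sum_je_j\le\Delta/2+2$. For every $j\in[n]$, put
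\[
D_j=\{\phi(xy) : y\in N\text{ and }c_j\notin M(y)\},\qquad a_j=m-|D_j|-e_j.
\]

\begin{claim}
The numbers $a_j$ satisfy the hypotheses of Lemma~\ref{Balance}.
\end{claim}
\begin{proof}
We have $n\ge594$. With $b_j=|B_j|$, we have $a_j\le m\le b_j+5$ and
\[
b_j-a_j\le\frac{\Delta-s}2-\frac{\Delta+1}2+s+1=\frac{s+1}2<4.
\]
Let $y\in N$. Since $\phi(xy)\notin M(y)$, the set $M(y)$ contains at most $s-1$ colors of $S$. Hence
\[
|C\setminus M(y)|\le n-m+s-1+|M(x)\cap M(y)|.
\]
Summing over $N$, and using (I3) and \eqref{Second}, we obtain
\[
\sum_j|D_j|=\sum_{y\in N}|C\setminus M(y)|\le s(n-m+s-1)+3h+9.
\]
Now $\binom\Delta2=\binom n2+sn+\binom s2$ and $\Delta m-\binom\Delta2\ge\Delta$. It follows that
\begin{align*}
\sum_ja_j-\binom n2&\ge\Delta m-\binom\Delta2-\binom s2-(3h+9)-\Bigl(\frac\Delta2+2\Bigr)\\
&\ge\frac\Delta2-26-3h=1.\qedhere
\end{align*}
\end{proof}

Let $T$ be the tournament given by Lemma~\ref{Balance}. If $w_i$ has position $j$, put the following colors into $M(w_i)$: every $c_l$ with $j\to l$ in $T$, the colors of $D_j$, and, if $w_i$ is marked, the color $\rho_{i+1}$. These are at most $m$ colors. Add colors of $C\setminus\{c_j\}$ until the size is $m$. Since $|B_j|\ge m-5$, Lemma~\ref{Balance}(b) gives
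\begin{equation}\label{Close}
|M(w_i)\setminus B_j|\le38,\qquad\text{and}\qquad|M(w_i)\setminus B_j|\le8\ \text{ if }j\in\{1,n\}.
\end{equation}

\medskip\noindent\textbf{Step 5: the other vertices.}
Take the vertices $w_i$ with $i\ge3$ and $xw_i\notin E(G)$ in increasing order of $i$. Choose $m-5$ colors outside $M(w_{i-1})\cup\{\rho_0,\rho_1,\rho_2\}$, and also outside $M(w_{i+1})$ if that set is defined. This is possible because $\kappa-2m-3\ge m-5$. Let $M(w_i)$ consist of these colors, the color $\rho_{i+1}$, and four more colors different from $\rho_0,\rho_1,\rho_2$.

This completes stage $x$. In each of Steps 3, 4 and 5 we have ensured that, for $i\ge2$,
\begin{equation}\label{Rho}
M(w_i)\cap\{\rho_0,\rho_1,\rho_2\}=
\begin{cases}
\{\rho_{i+1}\}&\text{if $w_i$ is marked,}\\
\emptyset&\text{otherwise.}
\end{cases}
\end{equation}

\begin{claim}
Conditions (I1) and (I2) hold after stage $x$.
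\end{claim}
\begin{proof}
The new spokes satisfy (I1) by construction. The new rim edges satisfy it by \eqref{Rho} and because $\rho_1\notin M(w_1)$.

For (I2), first consider the new pairs at $x$. If $xw_2$ is colored, then $M(w_2)$ contains all the other colors of $S$. This deals with the new pairs within $N$. If $w$ has position $j$ and $y\in N$, then either $\phi(xw)=c_j\in M(y)$ or $\phi(xy)\in D_j\subseteq M(w)$. For two vertices with positions, the arc of $T$ between those positions gives (I2).

The only new edge at $w_1$ is $w_1w_2$. The colors of all other colored edges at $w_1$ belong to $Q$, and $Q\subseteq M(w_2)$.

Let $i\ge2$. By Lemma~\ref{Fans}(c), the colored edges at $w_i$ are among $w_ix$, $w_iw_{i-1}$ and $w_iw_{i+1}$. A pair containing $w_ix$ satisfies (I2) because $\rho_0,\rho_1,\rho_2\in M(x)$. The remaining pair has colors $\rho_{i-1}$ and $\rho_i$. By \eqref{Marks} and \eqref{Rho}, either $\rho_i\in M(w_{i-1})$ or $\rho_{i-1}=\rho_{i+2}\in M(w_{i+1})$, as required.
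\end{proof}

\begin{claim}
Condition (I3) holds after stage $x$.
\end{claim}
\begin{proof}
For $xw_2$ and $w_1w_2$ this follows from \eqref{Second}. If $w_i$ has a position, then $|M(w_i)\cap M(x)|\le1$. It remains to consider the rim edges $w_iw_{i+1}$ with $i\ge2$.

If one end was treated in Step 5, then the two sets share at most five colors. If both ends have positions, then these positions are consecutive, and by \eqref{Close} the two sets share at most $76\le h$ colors. Otherwise $i=2$, and $w_3$ has position $1$ in the first fan or position $n$ in the second. Then $|M(w_3)\setminus B|\le8$ by \eqref{Close}, and \eqref{Second} gives
\[
|M(w_2)\cap M(w_3)|\le\frac m4+15\le\frac\Delta8+16\le\frac\Delta6-9=h,
\]
since $\Delta\ge600$.
\end{proof}

After the last stage all edges of $G$ are colored, and $\phi$ is a star edge coloring with at most $\kappa=\fl{3\Delta/2}+1$ colors.
\end{proof}

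\section{Concluding remarks}\label{CR}

The coefficient $3/2$ in Theorem~\ref{MainList} and its corollaries is already needed for trees. The value $4$ in Corollary~\ref{Mad} is also optimal. Indeed, the graphs in Theorem~\ref{Known}(b) have maximum average degree less than $4$, so the corollary fails for $\varepsilon=0$ with any additive constant, even without lists. We have not tried to minimize the additive constants.

Theorem~\ref{MainOuter} is sharp for odd $\Delta$. The following variant of the counting argument for trees shows this (see also \cite{OVY} on cacti), and we include it for completeness.

\begin{theorem}
For every odd $\Delta\ge601$, the largest star chromatic index of an outerplanar graph of maximum degree $\Delta$ is exactly $\fl{3\Delta/2}+1$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{MainOuter}. Write $\Delta=2k+1$. Attach trees to a triangle $x_1x_2x_3$ so that the maximum degree is $\Delta$ and all neighbors of each $x_i$ have degree $\Delta$. Suppose that this graph has a star edge coloring with $3k+1$ colors.

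Each neighbor of $x_i$ misses exactly $k$ colors. So at most $k\Delta=\binom\Delta2$ ordered pairs $(u,w)$ of neighbors of $x_i$ satisfy $\phi(x_iu)\notin\U(w)$. By Fact~\ref{Safe}, every pair of edges at $x_i$ therefore satisfies exactly one of the two alternatives in the definition of a safe pair.

Let $\eta_i=1$ if the color of the triangle edge opposite $x_i$ is missing at $x_i$, and let $\eta_i=0$ otherwise. The three pairs of triangle edges give
\[
\eta_1+\eta_2=\eta_2+\eta_3=\eta_3+\eta_1=1,
\]
which is impossible in integers.
\end{proof}

For even $\Delta\ge600$ the largest value is $3\Delta/2$ or $3\Delta/2+1$, and we have not determined which. Conjecture~\ref{ConjOuter} remains open for $4\le\Delta\le599$.

\end{document}
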